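\documentclass[a4paper,12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{conjecture}{Conjecture}

\DeclareMathOperator{\cost}{cost}
\let\epsilon=\varepsilon

\begin{document}

\title{\textbf{Snarks with large oddness and their factors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lukoťka, Máčajová, Mazák, and Škoviera conjectured that a snark
with oddness $\omega$ has at least $7.5\omega-5$ vertices. We
prove this bound, which is sharp, for every snark that can be
assembled along $2$- and $3$-edge-cuts from arbitrary
$3$-edge-colourable cubic graphs and from copies of the Petersen
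graph, the Blanuša snarks, the flower snarks, and cubic graphs
of girth at least $8$. For an arbitrary snark we prove the bound
with an error term $N/4$, where $N$ is the total order of the
remaining pieces. The full conjecture stays open. We show that
it is equivalent to its asymptotic form, and also to a weighted
inequality for cyclically $4$-connected snarks. In addition, we
prove that every $3$-edge-colourable cubic graph of order $n$
and girth at least $5$ has a colouring with at most $(2n+7)/5$
two-coloured circuits.
\end{abstract}

\section{Introduction}

A cubic graph is \emph{colourable} if it has a proper
$3$-edge-colouring, and a connected bridgeless cubic graph that
is not colourable is a \emph{snark}. The \emph{oddness}
$\omega(G)$ of a bridgeless cubic graph $G$ is the least number
of odd circuits in a $2$-factor of $G$. It vanishes exactly for
colourable graphs. Several conjectures on flows and covers have
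been approached by bounding the oddness, so one would like to
know how large it can be in a graph of given order.

Steffen \cite{steffen} found snarks whose \emph{oddness ratio}
$|V(G)|/\omega(G)$ tends to $9$. Lukoťka, Máčajová, Mazák, and
Škoviera \cite{lmms} lowered this value to $7.5$ and proposed
that their construction is optimal.

\begin{conjecture}[\cite{lmms}]\label{conj}
If $G$ is a snark of order $n$, then $n\ge 7.5\,\omega(G)-5$.
\end{conjecture}

They proved that the oddness ratio of every snark other than the
Petersen graph is at least $5.41$. Candráková and Lukoťka
\cite{cl} raised this constant to $35/6$ and obtained the sharp
bound for the number of $5$-circuits in a $2$-factor. Passing
the value $7$ is difficult even in the absence of $5$-circuits:
for cyclically $4$-connected graphs of girth at least $7$,
Lukoťka \cite{seven} finds a $2$-factor in which $n/657$
vertices avoid the $7$-circuits.

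The snarks of \cite{lmms} with the smallest oddness ratio are
glued from simple pieces along small cuts. If a bridgeless cubic
graph $G$ has a $2$-edge-cut, we can delete the cut and complete
each side with one new edge; $G$ is then a \emph{$2$-sum} of the
two resulting graphs. If $G$ is $3$-connected and has a
nontrivial $3$-edge-cut, we can contract either side to a
vertex; $G$ is a \emph{$3$-sum} of the two resulting graphs.
Repeating these operations as long as possible, in any order, we
arrive at a list of graphs which we call the \emph{factors} of
$G$. Each factor is colourable or is a cyclically $4$-connected
snark.

It is tempting to regard colourable factors as harmless, and one
that is attached along a single cut can indeed be discarded. One
that carries many other factors cannot, because the attached
pieces change the parity of the circuits passing through them,
and any even circuit may become odd. This difficulty is pointed
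out in \cite[Section~6]{lmms}. Our main result overcomes it.

Call a factor \emph{exceptional} unless it is colourable, has
girth at least $8$, or is the Petersen graph, one of the two
Blanuša snarks, or a flower snark.

\begin{theorem}\label{thm:main}
Let $G$ be a snark of order $n$, and let $N$ be the sum of the
orders of its exceptional factors. Then
$$
n+N/4\ge 7.5\,\omega(G)-5.
$$
In particular, Conjecture~\ref{conj} holds for every snark
without exceptional factors.
\end{theorem}

The graphs $R_{2t}$ of \cite{lmms}, with order $30t+10$ and
oddness $4t+2$, are $2$-sums of Petersen graphs. They attain
equality in Theorem~\ref{thm:main}.

We do not prove Conjecture~\ref{conj} in full. What remains is
described exactly in Theorem~\ref{thm:equiv}: the conjecture is
equivalent to a weighted inequality for cyclically $4$-connected
snarks, and any single counterexample would already force an
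asymptotic oddness ratio smaller than $7.5$.

The proof has three parts. In Section~\ref{sec:excess} we encode
the attached pieces by integer weights and define the
\emph{excess} of a graph. In Section~\ref{sec:reduction} we show
that excess is subadditive under both sums. In
Sections~\ref{sec:kempe} and~\ref{sec:colourable} we prove that
every colourable graph has excess $0$. Table~\ref{table} lists
the resulting bounds.

\begin{table}[h]
\caption{Upper bounds on the excess of a factor of order $n$.}
\label{table}
\begin{center}
\begin{tabular}{|l||c|l|}
\hline
factor & excess & source\\
\hline\hline
colourable & $0$ & Theorem~\ref{thm:colourable}\\\hline
Petersen, Blanuša, flower, girth $\ge 8$ & $0$ & Lemma~\ref{lemma:special}\\\hline
arbitrary & $n/2$ & Lemma~\ref{lemma:general}\\\hline
\end{tabular}
\end{center}
\end{table}

Two earlier ideas are close to ours. Van Zuylen \cite{zuylen}
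showed that a simple bipartite cubic graph has a $2$-factor with
at most $n/8$ circuits, by switching along even circuits and
charging hexagons to long circuits that meet them repeatedly.
Section~\ref{sec:kempe} follows this plan without bipartiteness
and for all three $2$-factors of a colouring at once. Keeping
separate accounts for the case where a $2$-edge-cut is traversed
and the case where it is not is a central device of Wigal, Yoo,
and Yu \cite{wyy}. Averaging over the perfect matching polytope
is used as in \cite{lmms,cl}.

\section{Weightings and excess}\label{sec:excess}

From now on, cubic graphs are connected and bridgeless, and they
may have parallel edges. A \emph{weighting} of a cubic graph $G$
consists of a function $w\colon E(G)\to\mathbb{Z}$ and a set
$T\subseteq V(G)$. For a subgraph or an edge set $X$, let $w(X)$
be the total weight of its edges. The \emph{parity} of a path or
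circuit $C$ is the residue of
$$
|E(C)|+w(C)+|V(C)\cap T|
$$
modulo $2$, and a circuit is \emph{charged} if its parity is
$1$. For a perfect matching $M$ put
$$
\cost(M)=w(M)+(\text{the number of charged circuits of } G-M).
$$
If $w=0$ and $T=\emptyset$, the minimum cost equals $\omega(G)$.
Section~\ref{sec:4} explains where general weightings come from.

The \emph{excess} $\xi(G)$ of a cubic graph $G$ of order $n$ is
the least $\xi\ge 0$ such that for every weighting of $G$ there
is a perfect matching $M$ with
\begin{equation}\label{eq:excess}
15\cost(M)\le 5w(G)+2n+|T|+10+\xi .
\end{equation}
The zero weighting gives
\begin{equation}\label{eq:omega}
15\,\omega(G)\le 2n+10+\xi(G).
\end{equation}

\begin{lemma}\label{lemma:parity}
Every perfect matching $M$ satisfies
$\cost(M)\equiv w(G)+|T|\pmod 2$.
\end{lemma}

\begin{proof}
The parities of the circuits of $G-M$ add up to
$n+w(G)-w(M)+|T|$, and $n$ is even.
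\end{proof}

By Edmonds' description of the perfect matching polytope
\cite{edmonds}, every bridgeless cubic graph has a random perfect
matching that contains each edge with probability $1/3$. We call
such a random matching \emph{uniform}. Its expected weight is
$w(G)/3$, which gives the following.

\begin{lemma}\label{lemma:average}
Let $M$ be a uniform random perfect matching of $G$, and let $c$
be the expected number of circuits of $G-M$. Then
$\xi(G)\le\max\{0,\,15c-2n-10\}$. \qed
\end{lemma}

\begin{lemma}\label{lemma:special}
The Petersen graph, the Blanuša snarks, the flower snarks, and
all cubic graphs of girth at least $8$ have excess $0$.
\end{lemma}

\begin{proof}
It is enough to check that no $2$-factor has more than
$(2n+10)/15$ circuits. This is clear for girth at least $8$. The
Petersen graph and the Blanuša snarks have girth $5$ and orders
$10$ and $18$, so their $2$-factors have at most two and three
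circuits, respectively.

A flower snark consists of an odd number $k\ge3$ of claws
arranged cyclically, the leaves of consecutive claws being
joined by three independent edges. A perfect matching $M$
contains exactly two of the six edges leaving a claw. Since $k$
is odd, it contains exactly one edge between any two consecutive
claws. The complementary $2$-factor then crosses each claw in
two paths, both leading from the preceding claw to the next one.
It therefore has at most two circuits, while $n\ge 12$.
\end{proof}

The next argument is an ordering version of the removable pairs
of M\"omke and Svensson \cite{ms}.

\begin{lemma}\label{lemma:general}
Every cubic graph $G$ of order $n$ has $\xi(G)\le n/2$.
\end{lemma}

\begin{proof}
Since $G$ is $2$-connected, its vertices can be ordered
$v_1,\dots,v_n$ so that every vertex except $v_1$ and $v_n$ has
an earlier and a later neighbour \cite{lec}. Suppose that $s$
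vertices have exactly one edge leading to an earlier vertex, and
let $W$ be the set of these $s$ edges. Counting each edge at its
later end gives $s+2(n-2-s)+3=3n/2$, so $s=n/2-1$.

If a circuit of $G-M$ avoids $v_1$, then the edge of $M$ at its
earliest vertex belongs to $W$ and has that vertex as its later
end. Hence $G-M$ has at most $1+|M\cap W|$ circuits. For uniform
$M$ the expectation of this number is $n/6+2/3$, and
Lemma~\ref{lemma:average} applies.
\end{proof}

\section{Reduction lemmas}\label{sec:reduction}

In both lemmas of this section $G$ has order $n$ and carries an
arbitrary weighting. The cut has sides $X_1$ and $X_2$, the
summand $G_i$ contains $X_i$ and has order $n_i$, and
$t=|T\cap X_2|$. Edges and vertices inside $X_1$ and $X_2$ keep
their weights and their membership in $T$.

\begin{lemma}\label{lemma:2sum}
If $G$ is a $2$-sum of $G_1$ and $G_2$, then
$\xi(G)\le\xi(G_1)+\xi(G_2)$.
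\end{lemma}

\begin{proof}
Let $\{g,g'\}$ be the cut, let $e_i$ be the new edge of $G_i$,
and put $s=w(G[X_2])+w(g)+w(g')$. Give $e_2$ the provisional
weight $w(g)+w(g')$. The \emph{inner cost} of a perfect matching
$M_2$ of $G_2$ is $w(M_2)$ plus the number of charged circuits
of $G_2-M_2$ that avoid $e_2$. Let $a$ and $b$ be the least
inner costs of a perfect matching containing $e_2$ and avoiding
$e_2$, respectively.

By Lemma~\ref{lemma:parity} we have $a\equiv s+t\pmod 2$. For a
matching that attains $b$, the same lemma shows that the circuit
through $e_2$ has parity $s+t+b\equiv a-b$. Removing $e_2$ from
this circuit and adding $g$ and $g'$ produces a path. This path
contributes $1+(a-b)$ to the parity of any circuit of $G$
containing it, as does a single edge of weight $a-b$.

Give $e_1$ the weight $a-b$. Every perfect matching $M_1$ of
$G_1$ can now be combined with one of the two optimal matchings
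of $G_2$ into a perfect matching $M$ of $G$ with
$\cost(M)=\cost(M_1)+b$. For a suitable $M_1$ we get
\begin{equation}\label{eq:two1}
15\cost(M)\le 5\bigl(w(G)-s\bigr)+5(a+2b)+2n_1+|T|-t+10+\xi(G_1).
\end{equation}

To bound $a+2b$, add $b+1-a$ to the weight of $e_2$. The least
cost of a perfect matching containing $e_2$ becomes $b+1$. A
perfect matching avoiding $e_2$ costs at least $b$, and hence at
least $b+1$ by Lemma~\ref{lemma:parity}. Therefore
$$
15(b+1)\le 5(s+b+1-a)+2n_2+t+10+\xi(G_2),
$$
that is, $5(a+2b)\le 5s+2n_2+t+\xi(G_2)$. Since $n=n_1+n_2$,
substitution into \eqref{eq:two1} finishes the proof.
\end{proof}

\begin{lemma}\label{lemma:3sum}
If $G$ is a $3$-sum of $G_1$ and $G_2$, then
$\xi(G)\le\xi(G_1)+\xi(G_2)$.
\end{lemma}

\begin{proof}
Let $\{g_1,g_2,g_3\}$ be the cut, let $u_i$ be the new vertex of
$G_i$, and put $s=w(G[X_2])$. For $j\in\{1,2,3\}$, let $a_j$ be
the minimum, over all perfect matchings $M_2$ of $G_2$
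containing $g_j$, of $w(M_2-g_j)$ plus the number of charged
circuits of $G_2-M_2$ that avoid $u_2$.

Inside $X_2$ the $2$-factor $G_2-M_2$ consists of one path and
some circuits, which together have the even number $|X_2|-1$ of
edges. If $M_2$ attains $a_j$, the path therefore has parity
$s+t+a_j$. Put $a=a_1+a_2+a_3$, and let $\tau\in\{0,1\}$ be
congruent to $s+t+a$ modulo $2$.

In $G_1$, add $a_j$ to the weight of $g_j$ for each $j$, and put
$u_1$ into $T$ if and only if $\tau=1$. For a circuit that
passes through $u_1$ and avoids $g_j$, these changes add
$a-a_j+\tau\equiv s+t+a_j$ to the parity. Thus every perfect
matching of $G_1$ extends to a perfect matching $M$ of $G$ with
the same cost, and we can achieve
\begin{equation}\label{eq:three1}
15\cost(M)\le 5\bigl(w(G)-s\bigr)+5a+2n_1+|T|-t+\tau+10+\xi(G_1).
\end{equation}

In $G_2$, give $g_j$ the weight $-a_j$, and put $u_2$ into $T$
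if and only if $\tau=0$. Every perfect matching now has
nonnegative cost, and this cost is odd by
Lemma~\ref{lemma:parity}. Hence
$$
15\le 5(s-a)+2n_2+t+(1-\tau)+10+\xi(G_2),
$$
that is, $5a\le 5s+2n_2-4+t-\tau+\xi(G_2)$. Since $n=n_1+n_2-2$,
the lemma follows from \eqref{eq:three1}.
\end{proof}

\section{Colourings with few Kempe circuits}\label{sec:kempe}

In a cubic graph coloured with $1$, $2$, and $3$, a
\emph{Kempe circuit} is a circuit that uses only two colours; we
call it an $ij$-circuit if these colours are $i$ and $j$. Each
edge lies in exactly two Kempe circuits, so in a graph of order
$n$ their lengths add up to $3n$.

\begin{proposition}\label{prop:kempe}
Let $H$ be a colourable cubic graph of order $n$, and let $r$ be
an edge such that $H-r$ has girth at least $5$. Then $H$ has a
colouring in which the number $f$ of Kempe circuits avoiding $r$
satisfies $5f\le 2n-3$.
\end{proposition}

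\begin{proof}
Choose a colouring with as few Kempe circuits as possible. A
Kempe circuit avoiding $r$ has even length at least $6$; we call
it a \emph{hexagon} if its length is $6$. Give each Kempe
circuit a number of units equal to its length. We shall move
some units to the hexagons so that every Kempe circuit avoiding
$r$ ends with at least $7.5$ of them.

\medskip\noindent\emph{Two kinds of hexagons.}
Let $C=v_1v_2\dots v_6$ be a hexagon in which the edges of
$A=\{v_1v_2,v_3v_4,v_5v_6\}$ have colour $1$ and the edges of
$B=\{v_2v_3,v_4v_5,v_6v_1\}$ have colour $2$. Deleting $A$ from
the $13$-circuits that meet $C$ leaves three paths of odd
length. Their ends define a pairing $\pi$ of $V(C)$. The
$23$-circuits similarly define a pairing $\sigma$.

For two pairings $\alpha$ and $\beta$ of $V(C)$, let
$\langle\alpha,\beta\rangle$ be the number of components of
their union. This number is $1$, $2$, or $3$ when they have
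none, one, or three pairs in common, respectively. The numbers
of $13$-circuits and $23$-circuits meeting $C$ are
$\langle\pi,A\rangle$ and $\langle\sigma,B\rangle$.
Interchanging the two colours on $C$ cannot reduce the number of
Kempe circuits, so
\begin{equation}\label{eq:switch}
\langle\pi,A\rangle+\langle\sigma,B\rangle\le
\langle\pi,B\rangle+\langle\sigma,A\rangle .
\end{equation}

If $\langle\pi,A\rangle=1$ or $\langle\sigma,B\rangle=1$, then
another Kempe circuit contains three edges of $C$. We call $C$
\emph{triple}, and one such circuit gives $3/2$ units to $C$.

Otherwise $\pi\ne B$ and $\sigma\ne A$, so all four terms in
\eqref{eq:switch} equal $2$. We then call $C$ \emph{double}. The
pairing $\pi$ contains one edge of $A$ and the opposite edge of
$B$, say $\pi=\{v_5v_6,v_2v_3,v_1v_4\}$. Hence some $13$-circuit
$D$ contains exactly two edges of $C$, namely $v_1v_2$ and
$v_3v_4$, and $v_2v_3$ is a chord that divides $D$ into two
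paths of odd length. There is a $23$-circuit with the analogous
property. Each of these two circuits gives $3/4$ of a unit to
$C$.

Every hexagon thus receives $3/2$ units. A circuit gives away at
most half a unit for each edge that it shares with a recipient.
Since each of its edges lies in only one other Kempe circuit, it
keeps at least half of its units.

\medskip\noindent\emph{The remaining units.}
Let $D$ be a Kempe circuit of length $\ell$ that avoids $r$, say
a $13$-circuit. If $D$ gives to a double hexagon, then each of
the two odd paths forms an even circuit of $H-r$ with the chord.
Both paths then have length at least $5$, so $\ell\ge10$. If $D$
gives to a triple hexagon $C$, then none of the three odd paths
of $D-E(C)$ is a single edge, so $\ell\ge 12$. Thus $D$ ends
with at least $7.5$ units if $\ell\le 8$, and the same holds if
$\ell\ge16$. Three values of $\ell$ remain.

If $\ell=14$, then $D$ has seven edges of each of its colours.
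The hexagons using the edges of one colour receive at most $3$
units from $D$, so $D$ keeps at least $8$.

Let $\ell=12$. If two triple hexagons together used all six
edges of one colour, their union with $D$ would be a cubic
subgraph of $H-r$, which is impossible as $H$ is connected. The
hexagons using one colour therefore receive at most $9/4$ units,
and $D$ keeps at least $7.5$.

Finally, let $D=x_0x_1\dots x_9$. All recipients are double, and
it suffices to show that there are at most three of them. Each
recipient contains a chord $x_ix_{i+5}$, and each chord lies in
at most two recipients. Two chords $x_ix_{i+5}$ and
$x_{i+1}x_{i+6}$ would create a $4$-circuit. So if there are at
least four recipients, we may assume that they use the chords
$x_0x_5$ and $x_2x_7$ twice each, and that $x_0x_1$ has colour
$1$. Let $C$, $C'$, and $C''$ be the recipients containing the
paths
$$
x_1x_0x_5x_4,\qquad x_9x_0x_5x_6,\qquad x_1x_2x_7x_8,
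$$
respectively. Then $C$ is a $12$-circuit, while $C'$ and $C''$
are distinct $23$-circuits that meet $C$. A double recipient has
only four vertices on $D$, so neither $C'$ nor $C''$ contains
$x_4$. The $23$-circuit through $x_4$ is then a third one
meeting $C$, contrary to $C$ being double.

\medskip\noindent\emph{Conclusion.}
The two Kempe circuits through $r$ are distinct, so their union
contains a circuit of $H-r$. Their lengths are even and hence
add up to at least $8$. Together they keep at least $4$ units.
Therefore $7.5f+4\le 3n$, which gives $5f\le 2n-8/3$. Since $f$
is an integer, the proposition follows.
\end{proof}

\begin{corollary}
Every colourable cubic graph of order $n$ and girth at least $5$
has a colouring with at most $(2n+7)/5$ Kempe circuits, and
hence a $2$-factor with at most $(2n+7)/15$ circuits, all of
them even. \qed
\end{corollary}

\section{Colourable factors}\label{sec:colourable}

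Our next task is to remove the girth condition. Reducing a
$4$-circuit may change the parities of other circuits in a way
that no weighting records, so we carry out the induction for a
more general structure.

A \emph{marked weighting} is a weighting together with a
\emph{mark} $d(e)\in\{0,1,*\}$ on each edge $e$. A circuit $C$
is now \emph{charged} if it contains an edge marked $*$, or if
it contains no such edge and
$$
\sum_{e\in E(C)}\bigl(1+w(e)+d(e)\bigr)+|V(C)\cap T|
$$
is odd. Costs are defined as before. Marks are added modulo $2$,
with the convention that a sum involving $*$ equals $*$. The
\emph{price} of a mark is given by $\|0\|=0$, $\|1\|=1$, and
$\|{*}\|=2$; note that $\|d+d'\|\le\|d\|+\|d'\|$. For a subgraph
$X$ put
$$
\kappa(X)=|V(X)\cap T|+\sum_{e\in E(X)}\|d(e)\|.
$$
A perfect matching is a \emph{colour class} if its complement
has only circuits of even length.

\begin{proposition}\label{prop:marked}
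Let $H$ be a colourable cubic graph of order $n$ with a marked
weighting. Then $H$ has a colour class $M$ such that
$$
15\cost(M)\le 5w(H)+2n+\kappa(H)+10.
$$
\end{proposition}

\begin{proof}
We use induction on $n$. If $n=2$, the three colour classes have
total cost $w(H)+q$, where $q\le3$ is the number of charged
$2$-circuits. If $\kappa(H)=0$, the three parities have even
sum, so $q\le2$. In either case $5q\le 14+\kappa(H)$, and the
cheapest class will do.

If $H$ has girth at least $5$, apply
Proposition~\ref{prop:kempe} with any edge $r$. The three colour
classes have total cost at most $w(H)+f+2$, so the cheapest one
satisfies $15\cost(M)\le 5w(H)+2n+7$.

In each remaining case we construct a smaller colourable cubic
graph $H'$ of order $n'$, a marked weighting of $H'$, and an
integer $k$ with the following two properties:
\begin{itemize}
\item[(a)] every colour class $M'$ of $H'$ extends to a colour
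class $M$ of $H$ with $\cost(M)\le\cost(M')+k$;
\item[(b)] $15k+5w(H')+2n'+\kappa(H')\le 5w(H)+2n+\kappa(H)$.
\end{itemize}
The claim for $H$ then follows from the claim for $H'$. Weights,
marks, and membership in $T$ are inherited wherever we do not
specify them. Each case is used only when the earlier ones do
not apply.

\medskip\noindent\emph{Case 1: $H$ has a $2$-circuit $Q$.}
Let $e$ and $e'$ be the edges of $Q$, named so that
$\Delta=w(e')-w(e)\ge0$, and let $g$ and $g'$ be the edges
leaving $Q$. Put $\epsilon=1$ if $Q$ is charged and $\epsilon=0$
otherwise. Define the mark
$$
\varphi=d(e')+|V(Q)\cap T|+\Delta+\epsilon .
$$
If $\Delta=0$, choose the names $e$ and $e'$ so as to minimise
$\|\varphi\|$. Replace $Q$, $g$, and $g'$ with one edge $h$,
where
$$
w(h)=w(g)+w(g')+\epsilon-w(e),\qquad d(h)=d(g)+d(g')+\varphi,
$$
and put $k=w(e)$.

If $h\in M'$, we put $g$ and $g'$ into $M$. Otherwise we put $e$
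into $M$. The mark of $h$ is chosen so that replacing $h$ with
the path $ge'g'$ does not affect whether a circuit is charged.
Thus (a) holds. For (b) it suffices that
$$
5(\epsilon-\Delta)+\|\varphi\|\le 4+\kappa(Q).
$$
This is obvious unless $\epsilon=1$ and $\Delta=0$, when we need
$\|\varphi\|<\kappa(Q)$. If both edges of $Q$ are marked $*$,
then $\|\varphi\|=2<4\le\kappa(Q)$. If exactly one is, then it
is $e$, and $\|\varphi\|\le1<2\le\kappa(Q)$. If neither is, then
$\kappa(Q)$ is odd because $Q$ is charged, and
$\varphi=d(e)\le d(e')$. Hence either $\varphi=0$, or
$\varphi=1$ and $\kappa(Q)\ge3$.

\medskip\noindent\emph{Case 2: $H$ has a triangle.}
Contract it to a vertex, and put this vertex into $T$ if and
only if the triangle has an odd number of vertices in $T$. To
each edge leaving the triangle add the weight and the mark of
the opposite edge of the triangle. The natural extension of $M'$
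has the same cost as $M'$, the total weight is unchanged, and
$\kappa$ does not increase. So (a) and (b) hold with $k=0$.

\medskip\noindent\emph{Case 3: $H$ has a $4$-circuit $Q$ in which
neither pair of opposite edges is an edge-cut.}
Let $Q=v_1v_2v_3v_4$, let $e_i$ be the edge leaving $Q$ at
$v_i$, and put $A=\{v_2v_3,v_4v_1\}$ and $B=\{v_1v_2,v_3v_4\}$.
For $X\in\{A,B\}$, let $H_X$ arise from $H-X$ by suppressing the
four vertices of degree $2$. Both graphs are connected and
loopless. In any colouring of $H$ one of the pairs $A$, $B$ is
monochromatic, and the corresponding graph $H_X$ is colourable.

If both graphs are colourable, choose the notation so that
$w(A)\le w(B)$. Put $\epsilon=1$ if $w(A)=w(B)$ and $Q$ is
charged, and $\epsilon=0$ otherwise. If only one of them is
colourable, let it be $H_A$ and put $\epsilon=0$. In both
situations take $H'=H_A$ and $k=w(A)$. Let $h_1$ and $h_2$ be
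the new edges containing $v_1v_2$ and $v_3v_4$, respectively.
Mark both with $*$, and set
\begin{align*}
w(h_1)&=w(e_1)+w(e_2)+w(v_3v_4)-w(A)+\epsilon,\\
w(h_2)&=w(e_3)+w(e_4)+w(v_1v_2)-w(A).
\end{align*}

If $M'$ contains neither new edge, we add $A$ to it. If it
contains only $h_1$, we replace $h_1$ with $e_1$, $e_2$, and
$v_3v_4$; the case of $h_2$ is symmetric. Each of these
extensions is a colour class and raises the weight by at most
$k$. The only circuits that change are those through $h_1$ or
$h_2$, which were charged already. So the inequality in (a)
holds.

If $M'$ contains both new edges, we replace them with
$e_1,\dots,e_4$. In this case $H'$ has a colouring in which
$h_1$ and $h_2$ have the same colour. It yields a colouring of
$H_B$, and therefore $w(A)\le w(B)$. The weight rises by
$k-(w(B)-w(A)+\epsilon)$, and the only new circuit is $Q$. When
$Q$ is charged we have $w(B)-w(A)+\epsilon\ge1$. This proves (a).

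For (b), observe that $w(H')=w(H)-3k+\epsilon$, that $n'=n-4$,
and that $\kappa(H')\le\kappa(H)-\kappa(Q)+4$. It therefore
suffices that $5\epsilon\le4+\kappa(Q)$. This holds because a
$4$-circuit with $w(A)=w(B)$ and $\kappa(Q)=0$ is not charged.

\medskip\noindent\emph{Case 4: $H$ has a $4$-circuit, and every
$4$-circuit contains two opposite edges that form an edge-cut.}
For every $4$-circuit $Q$, the graph $H-V(Q)$ now has two
components, each attached to $Q$ by two edges. Choose $Q$ and a
component $X$ with $|V(X)|$ minimum. Then $X$ contains no
$4$-circuit $Q'$. Indeed, the connected graph $H-V(X)$ would lie
in one component of $H-V(Q')$, and the other component would be
smaller than $X$. Hence $X$ has girth at least $5$.

Let $g$ and $g'$ be the edges leaving $X$. Complete $X$ to a
cubic graph with an edge $r$, and complete $H-V(X)$ to a cubic
graph $H'$ with an edge $h$. Both graphs are colourable, because
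the edges of a $2$-edge-cut have equal colours in every
colouring. Colour $X+r$ according to
Proposition~\ref{prop:kempe}, with $r$ receiving colour $1$, and
give $r$ the weight $w(g)+w(g')$. Let $a_i$ be the weight of the
$i$-th colour class plus the number of charged circuits in its
complement that avoid $r$. With $s=w(X)+w(g)+w(g')$ we have
$a_1+a_2+a_3\le s+f$.

Put $k=\min\{a_2,a_3\}$, $w(h)=a_1-k$, and $d(h)=*$. We extend
$M'$ by the first colour class if $h\in M'$, and otherwise by
the class that attains $k$. This gives (a). The left side of (b)
exceeds the right side by at most
$$
5(a_1+2k-s)-2|V(X)|+2\le 5f-2|V(X)|+2<0,
$$
so (b) holds as well.
\end{proof}

Taking all marks equal to $0$ we obtain the following.

\begin{theorem}\label{thm:colourable}
Every colourable cubic graph has excess $0$. \qed
\end{theorem}

\section{Lower bounds on oddness ratio}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
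By Lemmas~\ref{lemma:2sum} and~\ref{lemma:3sum}, the excess of
$G$ is at most the sum of the excesses of its factors. By
Theorem~\ref{thm:colourable} and Lemma~\ref{lemma:special}, only
exceptional factors contribute to this sum, and by
Lemma~\ref{lemma:general} they contribute at most $N/2$ in
total. Inequality \eqref{eq:omega} now gives
$15\,\omega(G)\le 2n+10+N/2$, as required.
\end{proof}

In particular, a family of snarks whose oddness ratio tends to a
limit below $7.5$ must have exceptional factors of total order
linear in $n$. The proof also shows that the list of
non-exceptional factors can be enlarged by any graph of excess
$0$. By Lemma~\ref{lemma:average}, it is enough to exhibit a
list of perfect matchings that covers all edges equally often
and whose complements have at most $(2n+10)/15$ circuits on
average.

\section{Connectivity 4}\label{sec:4}

We finish by showing that nothing has been lost in passing from
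oddness to excess. As in \cite{lmms}, let $A_\omega$ be the
limit inferior of $|V(G)|/\omega(G)$ over snarks $G$ as
$|V(G)|\to\infty$. It is proved there that $A_\omega\le 7.5$.

\begin{theorem}\label{thm:equiv}
The following statements are equivalent.
\begin{itemize}
\item[{\rm (i)}] Conjecture~\ref{conj} is true.
\item[{\rm (ii)}] $A_\omega=7.5$.
\item[{\rm (iii)}] Every cyclically $4$-connected snark has
excess $0$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Conversely, let $G$ be a
counterexample to Conjecture~\ref{conj} with order $n$ and
oddness $\omega$, and let $e$ be an edge of $G$. Take the cubic
graph on two vertices and insert $m$ copies of $G-e$ in series
into each of its three edges. The result has order $3mn+2$. Each
of its $2$-factors traverses exactly $2m$ of the copies. A
traversed copy contains at least $\omega-1$ odd circuits of the
$2$-factor, and every other copy contains at least $\omega$. The
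oddness is therefore at least $m(3\omega-2)$, and
$A_\omega\le 3n/(3\omega-2)<7.5$. So (ii) implies (i).

If (iii) holds, then all factors of every snark have excess $0$
by Theorem~\ref{thm:colourable}. Statement (i) follows from
Lemmas~\ref{lemma:2sum} and~\ref{lemma:3sum} and inequality
\eqref{eq:omega}.

It remains to derive (iii) from (i). Let $H$ be a cubic graph of
order $n$ with a weighting $(w,T)$. Adding $2$ to all weights
increases both sides of \eqref{eq:excess} by $15n$. We may thus
assume that the weights are positive, and so large that every
set of more than $n/2$ edges has weight exceeding the cost of
every perfect matching.

Let $P_2$ be the Petersen graph minus an edge and $P_3$ the
Petersen graph minus a vertex. Form a snark $G$ by inserting
$w(e)$ copies of $P_2$ in series into each edge $e$ of $H$ and
replacing each vertex of $T$ with a copy of $P_3$. Then
$$
|V(G)|=n+10w(H)+8|T|.
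$$
Let $F$ be a $2$-factor of $G$, and let $M$ be the set of edges
of $H$ that $F$ does not traverse. Every vertex of $H$ is
incident with one or three edges of $M$.

Recall that each $2$-factor of the Petersen graph consists of
two $5$-circuits. A copy of $P_2$ that is not traversed hence
contains two $5$-circuits of $F$. A traversed copy contains one,
and it lengthens the passing circuit by $5$. A traversed copy of
$P_3$ also contains one $5$-circuit and lengthens the passing
circuit by $3$, while a copy that is not traversed contains an
odd circuit because its order is odd.

Consequently, if $M$ is a perfect matching of $H$, then $F$ has
exactly $w(H)+|T|+\cost(M)$ odd circuits, and every perfect
matching arises in this way. If $M$ is not a perfect matching,
then $|M|>n/2$, and $F$ has at least $w(H)+|T|+w(M)$ odd
circuits, which is more. Thus
$$
\omega(G)=w(H)+|T|+\min_M\cost(M),
$$
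where $M$ ranges over the perfect matchings of $H$. The
inequality $15\,\omega(G)\le2|V(G)|+10$ provided by (i) is now
precisely \eqref{eq:excess} with $\xi=0$.
\end{proof}

\end{document}
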